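\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\FG}{F_{\mathrm{GUE}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}

\title{Exact lower tail asymptotics for the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the lower tail probability of the one point distribution of the KPZ equation with narrow wedge initial data. The result covers all times $T>0$ and all depths at which the probability is small. For $T$ bounded away from zero the answer is a single closed formula, which contains the Tracy--Widom constant, the large deviation rate function and a reciprocal Gamma factor. For bounded $T$ we give a formula in polylogarithms that stays valid as $T\to0$. The Tracy--Widom approximation of the tail is shown to break down at depth $T^{1/6}$, with an explicit crossover function.
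\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be space-time white noise, and let $\mathcal Z$ solve the stochastic heat equation (SHE)
\[
\partial_T\mathcal Z=\tfrac12\partial_X^2\mathcal Z+\mathcal Z\xi,\qquad \mathcal Z(0,\cdot)=\delta_0 .
\]
Then $\mathcal H=\log\mathcal Z$ is the Cole--Hopf solution of the Kardar--Parisi--Zhang (KPZ) equation $\partial_T\mathcal H=\frac12\partial_X^2\mathcal H+\frac12(\partial_X\mathcal H)^2+\xi$ with \emph{narrow wedge} initial data. By \cite{ACQ}, the law of
\[
\Upsilon_T:=\frac{\mathcal H(2T,0)+T/12}{T^{1/3}}
\]
converges as $T\to\infty$ to the GUE Tracy--Widom law $\FG$. The lower tail of that limit is known exactly \cite{TW,DIK,BBD}:
\begin{equation}\label{eq:TW}
\FG(-s)=(1+o(1))\,2^{1/24}e^{\zeta'(-1)}s^{-1/8}e^{-s^3/12},\qquad s\to\infty .
\end{equation}
Our subject is the analogue of \eqref{eq:TW} for $\PP(\Upsilon_T\le -s)$ at an arbitrary time $T$.

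After the early upper bounds of \cite{MN,MF}, Corwin and Ghosal \cite[Theorem 1.1]{CG} proved two-sided bounds for $T\ge T_0$. These show that $-\log\PP(\Upsilon_T\le-s)$ passes from order $s^3$ to $\frac4{15\pi}T^{1/3}s^{5/2}$ when $s$ is of order $T^{2/3}$. Tsai \cite{Tsai} proved that the transition is governed by the rate function predicted in \cite{SMP},
\[
\Phi_-(z)=\frac{4}{15\pi^6}(1-\pi^2z)^{5/2}-\frac4{15\pi^6}+\frac{2z}{3\pi^4}-\frac{z^2}{2\pi^2}.
\]
The sharpest results so far come from Riemann--Hilbert analysis of the Laplace transform of $\mathcal Z$. Building on \cite{CC,CCR}, Charlier, Claeys and Ruzza \cite{ChCR} found an explicit function $G(s,T)$ which gives minus the logarithm of that transform up to an undetermined $O(1)$, for $T\ge T_0$. They deduced, for $p\ge1$, $\epsilon>0$ and large $s,T$, that
\[
-G\big(s+T^{-\frac13}\log(s^{3+\epsilon}+T^\epsilon),T\big)-O(1)\le\log\PP(\Upsilon_T<-s)\le p-G\big(s+T^{-\frac13}\log p,T\big)+O(1).
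\]
At fixed $T$ the two sides differ by order $s^{3/2}\log s$, even for the best $p$. For $T\to0$, the rate function was computed in the physics work \cite{LMRS}, a large deviation principle was proved in \cite{LT}, and tail bounds appear in \cite{DG}.

\medskip
We compute $\log\PP(\Upsilon_T\le-s)$ up to $o(1)$. For $s>0$ put
\begin{gather}
\omega:=\sqrt{1+\pi^2sT^{-2/3}}-1,\qquad N:=\frac{T}{\pi^4}\Big(\omega^2+\frac23\omega^3\Big),\label{eq:omega}\\
E:=T^2\Phi_-(-sT^{-2/3})=\frac{T^2}{\pi^6}\Big(\frac23\omega^3+\frac56\omega^4+\frac4{15}\omega^5\Big),\notag\\
\cQ(s,T):=2^{1/24}e^{\zeta'(-1)}\,s^{-1/8}\,\frac{(1+\omega/2)^{1/8}}{(1+\omega)^{1/24}}\,e^{-E-\omega/6}.\notag
\end{gather}

\begin{thm}\label{thm:main}
Fix $T_0>0$. As $s\to\infty$, uniformly in $T\ge T_0$,
\begin{equation}\label{eq:main}
\PP(\Upsilon_T\le-s)=(1+o(1))\,\frac{\cQ(s,T)}{\Gamma(1+N)}\,\exp\Big(-\frac{\omega}{2\pi^2}\log^2(1+N)\Big).
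\end{equation}
\end{thm}

The second theorem removes the lower bound on $T$. Throughout the paper,
\[
t:=T^{-1/2},\qquad L_\alpha(r):=-\pi^{-1/2}\,\mathrm{Li}_\alpha(-e^r).
\]
For $b\in\R$, and with $L_\alpha$ evaluated at $b$ when no argument is shown, define
\begin{gather}
\cE:=\frac t2L_{5/2}+\frac12L_{1/2}L_{3/2}+\frac{L_{1/2}^3}{12t}-\frac14\int_{-\infty}^bL_{1/2}(r)^2\,dr,\label{eq:cE}\\
\cN:=\frac t2L_{3/2}+\frac14L_{1/2}^2,\qquad \cV:=\cN-\frac t2L_{1/2}.\notag
\end{gather}
We check in Section~\ref{sec:asy} that $\cV>0$, and that for $sT^{1/3}>\frac12\log(4\pi T)$ there is a unique $b$ with
\begin{equation}\label{eq:saddle}
sT^{1/3}=b+L_{1/2}/t-\log\cN .
\end{equation}

\begin{thm}\label{thm:short}
Fix $T_0>0$, and let $s$ and $b$ be related by \eqref{eq:saddle}. As $\cV\to\infty$, uniformly in $0<T\le T_0$,
\[
\PP(\Upsilon_T\le-s)=(1+o(1))\,\frac{e^{\cN-\cE}}{\sqrt{2\pi\cV}} .
\]
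\end{thm}

Together the two theorems cover the whole lower tail.

\begin{prop}\label{prop:cover}
Suppose that $\PP(\Upsilon_{T}\le-s)\to0$ along a sequence of pairs $(s,T)$. If $T\ge T_0$ along the sequence, then $s\to\infty$. If $T\le T_0$, then \eqref{eq:saddle} is eventually solvable and $\cV\to\infty$.
\end{prop}

These statements are proved in Section~\ref{sec:proof}. The argument has three steps.

\smallskip\noindent\textbf{Step 1:} We pass from the Laplace transform to the probability without loss. The partition function is a convex function of Gaussian noise, so its distribution function is log-concave. This turns a central limit theorem under the exponentially tilted measure into a local limit theorem. Strong Tauberian theorems of this kind go back to \cite{FY,BKR}. When $N$ is bounded the tilted limit is a Gamma law instead, which accounts for $\Gamma(1+N)$ in \eqref{eq:main}.

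\smallskip\noindent\textbf{Step 2:} We find the Laplace transform up to $1+o(1)$ when $s\gg T^{1/6}$, and also when $T\to0$ (Theorem~\ref{thm:soft}). The Riemann--Hilbert problem and the $g$-function are those of \cite{CC,CCR,ChCR}. What is new is a set of estimates uniform in all $T>0$, together with the use of the derivative in $T$. The latter shows that the constant of integration does not depend on $T$, and letting $T\to0$ identifies it.

\smallskip\noindent\textbf{Step 3:} For $s=O(T^{1/6})$, \cite{CCR} expressed the Laplace transform through an integro-differential Painlev\'e V equation. We show that the answer is elementary (Theorem~\ref{thm:hard}), by reducing it to a ratio of two exactly solvable Hankel determinants.

\subsection{Laplace transform formula}

Let $f(r):=\log(1+e^r)$ and $\sigma(r):=f'(r)=(1+e^{-r})^{-1}$, and set
\[
Z:=e^{T^{1/3}\Upsilon_T},\qquad Q_T(y):=\EE\big[\exp(-e^yZ)\big].
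\]
Let $\mathbf a_1>\mathbf a_2>\cdots$ be the Airy point process, the determinantal process with kernel
\[
K^{\Ai}(\lambda,\lambda')=\frac{\Ai(\lambda)\Ai'(\lambda')-\Ai'(\lambda)\Ai(\lambda')}{\lambda-\lambda'}=\int_0^\infty\Ai(\lambda+r)\Ai(\lambda'+r)\,dr .
\]

\begin{prop}[\cite{ACQ,BG}]\label{prop:BG}
For all $T>0$ and $y\in\R$,
\[
Q_T(y)=\EE\prod_{j\ge1}\big(1-\sigma(y+T^{1/3}\mathbf a_j)\big)=\det\big(I-K^{\Ai}\,\sigma(y+T^{1/3}\,\cdot)\big).
\]
\end{prop}

\subsection{Asymptotics of the Laplace transform}\label{sec:asy}

We use the standard facts $L_\alpha'=L_{\alpha-1}$,
\begin{equation}\label{eq:Lint}
L_{3/2-j}(r)=\frac1\pi\int_\R f^{(j)}(r-p^2)\,dp\quad(j=0,1,2),\qquad L_{5/2}(r)=\frac2\pi\int_\R p^2f(r-p^2)\,dp,
\end{equation}
and, for half-integer $\alpha$, the Sommerfeld expansion
\begin{equation}\label{eq:Som}
\sqrt\pi\,L_\alpha(r)=\frac{r^\alpha}{\Gamma(\alpha+1)}+\frac{\pi^2}{6}\frac{r^{\alpha-2}}{\Gamma(\alpha-1)}+O(r^{\alpha-4}),\qquad r\to+\infty .
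\end{equation}
Since $L_{-1/2}>0$, each $y\in\R$ determines a unique $b$ through
\begin{equation}\label{eq:b}
t(y-b)=L_{1/2}(b).
\end{equation}
This $b$ plays the role of the edge of the tilted Airy process. Write
\[
d:=y-b,\qquad \mu(r):=t+L_{-1/2}(r),\qquad M:=\mu(b)/t=\partial y/\partial b\ge1 .
\]
The quantity $\cE$ in \eqref{eq:cE} is the value at $r=b$ of
\begin{equation}\label{eq:Etilde}
\widetilde\cE(r):=\frac t2\big(L_{5/2}(r)+(y-r)L_{3/2}(r)\big)+\frac{t^2(y-r)^3}{12}-\frac14\int_{-\infty}^rL_{1/2}^2,
\end{equation}
and $\widetilde\cE'(r)=-\frac14\big(t(y-r)-L_{1/2}(r)\big)^2$ vanishes at $b$. As a function of $(y,t)$, $\cE$ therefore satisfies
\begin{equation}\label{eq:dE}
\partial_y\cE=\cN,\qquad\partial_y^2\cE=\cN-\cV,\qquad\partial_t\cE=\tfrac12(L_{5/2}+dL_{3/2})+\tfrac16td^3 .
\end{equation}
We have $0<(f-\sigma)'=\sigma^2\le2(f-\sigma)$ and $0<\sigma'\le\sigma$. By \eqref{eq:Lint} this gives
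\begin{equation}\label{eq:V}
\cV>0,\qquad0<\partial_b\log\cV\le2 .
\end{equation}
The right side of \eqref{eq:saddle} is $y-\log\cN$. Its $y$-derivative is $\cV/\cN>0$, and its limits at $b=-\infty$ and $b=+\infty$ are $\frac12\log(4\pi T)$ and $+\infty$. Hence \eqref{eq:saddle} is uniquely solvable as claimed.

\begin{thm}\label{thm:soft}
Let $b_+=\max(b,0)$. There is an absolute constant $C$ such that, for all $T>0$ and $y\in\R$ with $t+b_+\ge C$,
\[
\Big|\log Q_T(y)+\cE+\frac1{24}\log M\Big|\le\frac{C}{t+b_+}.
\]
\end{thm}

Semiclassical expansions of this type were derived non-rigorously in \cite{KLP,LD}. The term $\frac1{24}\log M$ has the form of the genus one correction for KdV tau functions \cite{IZ}.

\begin{thm}\label{thm:hard}
If $s\to\infty$ and $sT^{-1/6}\to x\in[0,\infty)$, then
\[
Q_T(sT^{1/3})/\FG(-s)\longrightarrow e^{\pi^2x^4/96}.
\]
\end{thm}

\subsection*{Outline}
Section~\ref{sec:conn} draws some consequences. Section~\ref{sec:proof} derives the main results from Theorem~\ref{thm:soft} and from an explicit formula for $Q_T$, Proposition~\ref{prop:Q}. Section~\ref{sec:airy} proves Theorem~\ref{thm:hard}, Section~\ref{sec:Q} proves Proposition~\ref{prop:Q}, and Section~\ref{sec:RH} proves Theorem~\ref{thm:soft}. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes a two-sided bound with such constants. They may depend on $T_0$ in Sections~\ref{sec:proof} and \ref{sec:Q}, and they are absolute in Section~\ref{sec:RH}.

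\section{Connections and extensions}\label{sec:conn}

\subsection{Range of the Tracy--Widom approximation}
If $s\to\infty$ and $sT^{-1/6}\to x\in[0,\infty)$, then $N\to x^2/4$ and $\omega\to0$. The results above give
\[
\frac{\PP(\Upsilon_T\le-s)}{\FG(-s)}\longrightarrow\frac{e^{\pi^2x^4/96}}{\Gamma(1+x^2/4)} .
\]
The limit exceeds $1$ for every $x>0$, because $\frac{\pi^2}6n^2-\log\Gamma(1+n)$ is convex on $[0,\infty)$ and has positive slope at $0$. So \eqref{eq:TW} gives the KPZ tail when $s=o(T^{1/6})$ and fails when $s\asymp T^{1/6}$. This is well before the change of exponent at $T^{2/3}$.

\subsection{Large deviations and fixed time}
The Gamma factor supplies the first correction to the rate function. For fixed $z<0$ and $T\to\infty$, and for fixed $T$ and $s\to\infty$, Theorem~\ref{thm:main} gives respectively
\begin{align*}
\log\PP(\Upsilon_T\le zT^{2/3})&=-T^2\Phi_-(z)-|\Phi_-'(z)|\,T\log T+O(T),\\
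\log\PP(\Upsilon_T\le-s)&=-\frac4{15\pi}T^{1/3}s^{5/2}+\frac{T^{2/3}s^2}{2\pi^2}-\frac1\pi s^{3/2}\log s+O(s^{3/2}).
\end{align*}

\subsection{The density}
Log-concavity allows \eqref{eq:main} to be differentiated. The proof is in Section~\ref{sec:rest}.

\begin{cor}\label{cor:density}
As $s\to\infty$, uniformly in $T\ge T_0$, both one-sided derivatives of the distribution function of $\Upsilon_T$ at $-s$ equal $(1+o(1))\,T^{1/3}N\,\PP(\Upsilon_T\le-s)$.
\end{cor}

\subsection{Free fermions and Painlev\'e V}
The function $s\mapsto Q_T(-sT^{1/3})$ is the finite temperature Tracy--Widom distribution of free fermions. Proposition~\ref{prop:Q} determines the constant left open in its large gap expansion in \cite{ChCR}. Comparing Theorem~\ref{thm:hard} with \cite[Theorem 1.14(iii)]{CCR} also identifies the integro-differential Painlev\'e V transcendent of that paper for the Fermi factor: $v_\sigma(x)=\frac1{8x^2}+\frac{\pi^2x^2}8$.

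\subsection{Other initial data}
The log-concavity in Step 1 does not rely on integrability, but Steps 2 and 3 need Proposition~\ref{prop:BG}. We therefore treat only the narrow wedge. For flat data, the leading order of the tail at fixed time was recently found in \cite{Pu}.

\section{Proof of the main results}\label{sec:proof}

Uniform statements are proved along arbitrary sequences of parameters, whose index we suppress. The next proposition is proved in Section~\ref{sec:Q}.

\begin{prop}\label{prop:Q}
As $s\to\infty$, uniformly in $T\ge T_0$, we have $Q_T(sT^{1/3})=(1+o(1))\,\cQ(s,T)$.
\end{prop}

\subsection{A Tauberian lemma}

\begin{lemma}\label{lem:lc}
For each $T>0$, the functions $r\mapsto\PP(\log Z\le r)$ and $v\mapsto\PP(Z\le v)$ are log-concave.
\end{lemma}

\begin{proof}
By the intermediate disorder limit \cite[Theorem 2.2]{AKQ} and Brownian scaling, $Z$ is the limit in law of
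\[
Z_n=c_n\sum_{\gamma}\exp\Big(\beta_n\sum_{u\in\gamma}g_u\Big).
\]
Here $\gamma$ runs over the simple random walk bridges of length $2n$, the $g_u$ are independent standard Gaussians, and $c_n,\beta_n>0$ are deterministic. Since $\log Z_n$ is convex in $g$, the set $\{(g,r):\log Z_n(g)\le r\}$ is convex. Marginals of log-concave functions are log-concave \cite{Pre}, so $\PP(\log Z_n\le r)$ is log-concave in $r$. The defining inequality passes to the limit at continuity points, and then to all points by right-continuity. The second claim follows because $\log v$ is concave and the distribution function is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:taub}
Consider a sequence of parameters $T>0$, $y\in\R$, $m>0$ and $\nu\to\infty$. Suppose that for every $\lambda\in\R$,
\begin{equation}\label{eq:clt}
\log Q_T\big(y+\log(1+\lambda/\nu)\big)-\log Q_T(y)+\lambda m/\nu\longrightarrow\lambda^2/2 .
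\end{equation}
Then
\[
\PP(Z\le me^{-y})=(1+o(1))\,\frac{Q_T(y)\,e^m}{\sqrt{2\pi}\,\nu}.
\]
\end{lemma}

\begin{proof}
Let $p(v):=\PP(Z\le ve^{-y})\,e^{-v}/Q_T(y)$. By Fubini's theorem, for $a>-1$,
\[
\int_0^\infty e^{-av}p(v)\,dv=\frac{Q_T(y+\log(1+a))}{(1+a)Q_T(y)} .
\]
Thus $p$ is a probability density, and it is log-concave by Lemma~\ref{lem:lc}. By \eqref{eq:clt}, the two-sided Laplace transform of the density $v\mapsto\nu p(m+\nu v)$ tends to $e^{\lambda^2/2}$. So these densities converge weakly to the standard Gaussian density. Weakly convergent log-concave densities converge almost everywhere \cite[Proposition 2]{CS}. Their logarithms are concave and the limit is finite, so the convergence holds everywhere. Evaluating at $v=0$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $h:=sT^{1/3}$, so that $h\to\infty$ and $\{\Upsilon_T\le-s\}=\{Z\le e^{-h}\}$. Let primes denote $h$-derivatives at fixed $T$. From $h=T\omega(\omega+2)/\pi^2$ and \eqref{eq:omega},
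\begin{equation}\label{eq:basic}
E'=N,\qquad N'=\frac{\omega}{\pi^2},\qquad0<\omega'\le\frac\omega h\le Ch^{-1/2},\qquad N\asymp h\omega\le Ch^{3/2}.
\end{equation}
The algebraic prefactor in $\cQ$ has logarithmic derivative $O(1/h)$. Hence Proposition~\ref{prop:Q} and Taylor's formula give, uniformly for $|\tau|\le C\log h$,
\begin{equation}\label{eq:shift}
\log Q_T(h+\tau)=\log\cQ(s,T)-N\tau-\frac{\omega}{2\pi^2}\tau^2+o(1).
\end{equation}
Indeed, the Taylor remainder is $O(h^{-1/2}\log^3h)$. Passing to a subsequence, we may assume that $N$ has a limit in $[0,\infty]$.

\smallskip\noindent\emph{Case $N\to\infty$.} We apply Lemma~\ref{lem:taub} with $y=h+\log N$, $m=N$ and $\nu=\sqrt N$. Let $\delta=\log(1+\lambda/\sqrt N)$. By \eqref{eq:shift}, the left side of \eqref{eq:clt} equals
\[
-N\delta+\lambda\sqrt N-\frac\omega{2\pi^2}(2\delta\log N+\delta^2)+o(1).
\]
This tends to $\lambda^2/2$, since \eqref{eq:basic} gives $\omega N^{-1/2}\log N\le Ch^{-1/4}\log h$. Therefore
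\[
\PP(Z\le e^{-h})=(1+o(1))\,\cQ(s,T)\,\frac{N^{-N}e^N}{\sqrt{2\pi N}}\exp\Big(-\frac\omega{2\pi^2}\log^2N\Big).
\]
By Stirling's formula and $\omega N^{-1}\log N\to0$, this is \eqref{eq:main}.

\smallskip\noindent\emph{Case $N\to n<\infty$.} Now $\omega\asymp N/h\to0$. Let $\widetilde\PP$ have density $\exp(-e^hZ)/Q_T(h)$ with respect to $\PP$, and put $W=e^hZ$. For $a\ge0$, \eqref{eq:shift} gives
\[
\widetilde\EE\,e^{-aW}=\frac{Q_T(h+\log(1+a))}{Q_T(h)}\longrightarrow(1+a)^{-n}.
\]
So under $\widetilde\PP$ the variable $W$ converges in law to a Gamma variable of shape $n$, which is the constant $0$ if $n=0$. The limit has no atom at $1$. Hence
\[
\frac{\PP(Z\le e^{-h})}{Q_T(h)}=\widetilde\EE\big[e^W\mathbf 1_{W\le1}\big]\longrightarrow\frac1{\Gamma(1+n)},
\]
which is again \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:short}}

Let $y$ correspond to $b$ by \eqref{eq:b}. Then \eqref{eq:saddle} says $\cN e^{-y}=e^{-sT^{1/3}}$. Since $\cV$ is bounded when $t$ and $b_+$ are bounded, $t+b_+\to\infty$. Since $t\ge T_0^{-1/2}$, also
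\[
M-1\le Ct^{-1}(1+b_+)^{-1/2}\to0 .
\]
Both facts persist when $y$ is moved by $O(1)$, because $\partial_yb\le1$. Theorem~\ref{thm:soft} thus gives $\log Q_T=-\cE+o(1)$ uniformly on $[y-1,y+1]$.

By \eqref{eq:dE}, the function $a\mapsto\cE(y+\log(1+a))$ has derivative $\cN$ at $a=0$. Its second derivative is $-\cV(y+\log(1+a))/(1+a)^2$. By \eqref{eq:V}, this equals $-(1+o(1))\cV(y)$ when $a\to0$. So \eqref{eq:clt} holds with $m=\cN$ and $\nu=\sqrt\cV$, and Lemma~\ref{lem:taub} finishes the proof.\qed

\subsection{Proofs of Proposition~\ref{prop:cover} and Corollary~\ref{cor:density}}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For any fixed large $s$, the quantities $\omega,N,E$ are bounded uniformly in $T\ge T_0$. So \eqref{eq:main} bounds the probability away from $0$, and monotonicity in $s$ gives the first claim.

Now let $T\le T_0$. The function $\cV$ increases from $0$ to $\infty$ with $b$. Fix a large $K$ and take $b$ with $\cV=K$. As $t\ge T_0^{-1/2}$, we have $b\le b^*$ for some $b^*=b^*(K,T_0)$. Both $L_{3/2}-L_{1/2}$ and $L_{1/2}^2$ have positive logarithmic derivatives, which tend to $2$ at $-\infty$. So on $(-\infty,b^*]$ we have $\partial_b\log\cV\ge c$ and $M\le C$, with constants depending on $K$ and $T_0$. By \eqref{eq:dE},
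\[
\cE-\cN=\int_{-\infty}^b\cV M\,db\le CK .
\]
By Theorem~\ref{thm:short}, the probability at this depth is bounded away from $0$ uniformly in $T\le T_0$. Monotonicity in $s$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We have $Nh\asymp\min(s^3,T^{1/3}s^{5/2})\to\infty$. By \eqref{eq:basic}, the explicit expression in \eqref{eq:main} has logarithmic $h$-derivative $-(1+o(1))N$ throughout $[h-1/N,h+1/N]$. Hence $P(h):=\log\PP(Z\le e^{-h})$ satisfies $P(h\pm1/N)-P(h)\to\mp1$. Since $P$ is concave by Lemma~\ref{lem:lc}, both of its one-sided derivatives are $-(1+o(1))N$.
\end{proof}

\section{Airy point process}\label{sec:airy}

This section proves Theorem~\ref{thm:hard}. Conditioned on $\mathbf a_1<-s$, the Airy process has a hard edge at $-s$, and $Q_T/\FG$ converges to a Bessel kernel determinant. Let $\chi=\mathbf 1_{(0,\infty)}$, and for $\nu\ge0$ put
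\[
\mathcal J(u):=\sum_{n\ge0}\frac{u^n}{n!^2},\qquad \mathsf B_\nu(z,z'):=\int_0^\nu\mathcal J(uz)\mathcal J(uz')\,du .
\]
For a kernel $H$ on $\R^2$, write
\begin{equation}\label{eq:series}
\mathcal D(H):=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\R^n}\det[H(z_i,z_j)]_{i,j=1}^n\prod_{i=1}^n(\sigma-\chi)(z_i)\,dz_i .
\end{equation}
We have $|\sigma-\chi|(z)\le e^{-|z|}$. By Hadamard's inequality, $\mathcal D$ is therefore continuous under pointwise convergence of positive semidefinite kernels that obey a common bound $H(z,z)\le Ce^{|z|/2}$.

\subsection{An exact Bessel determinant}

\begin{lemma}\label{lem:bessel}
For all $\nu\ge0$, we have $\mathcal D(\mathsf B_\nu)=e^{\pi^2\nu^2/6}$.
\end{lemma}

\begin{proof}
We may assume $\nu>0$. For $0<a<1$, consider the weights $e^{az}(1-\sigma(z))$ and $e^{az}(1-\chi(z))$ on $\R$. They are of Meixner--Pollaczek and Laguerre type. Their total masses are $D_1(a)=\pi/\sin\pi a$ and $D_1(a)=1/a$, and in both cases $(\log D_1)''=D_1^2$.

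The Hankel determinants $D_n=\det[D_1^{(i+j)}]_{i,j=0}^{n-1}$ satisfy Sylvester's identity $D_{n+1}D_{n-1}=D_n^2(\log D_n)''$, with $D_0=1$. By induction $D_n=c_nD_1^{n^2}$, with the same constant $c_n$ for both weights. So the ratio of the two Hankel determinants is $(\pi a/\sin\pi a)^{n^2}$.

The Laguerre polynomials $p_k(z)=\sum_j\binom kj(az)^j/j!$ are orthogonal for the second weight, with squared norm $1/a$. In this basis the same ratio equals
\[
\det\Big[\delta_{jk}-a\int p_jp_k\,e^{az}(\sigma-\chi)\,dz\Big]_{j,k<n}=\mathcal D(H_n),\qquad H_n(z,z'):=ae^{a(z+z')/2}\sum_{k<n}p_k(z)p_k(z').
\]
Take $a=\nu/n$ and let $n\to\infty$. We have $|p_k(z)|\le\mathcal J(\nu|z|)\le e^{2\sqrt{\nu|z|}}$, and $p_k(z)\to\mathcal J(uz)$ when $ka\to u$. Hence $\mathcal D(H_n)\to\mathcal D(\mathsf B_\nu)$, while $(\pi a/\sin\pi a)^{n^2}\to e^{\pi^2\nu^2/6}$.
\end{proof}

\subsection{The resolvent}

For $\tau\in\R$ let $a(\lambda)=\Ai(\tau+\lambda)$ and $K_\tau(\lambda,\lambda')=K^{\Ai}(\tau+\lambda,\tau+\lambda')$. Let $A=(I-K_\tau\chi)^{-1}$. It acts on functions on $\R$ that are square integrable on $(0,\infty)$, through $Au=u+K_\tau\chi Au$. Set
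\[
H_\tau:=AK_\tau,\qquad\varphi(\lambda,\tau):=(Aa)(\lambda),\qquad\psi:=Aa' .
\]
The kernel $H_\tau=K_\tau+K_\tau\chi AK_\tau$ is positive semidefinite. By \cite{TW}, $q(\tau):=\varphi(0,\tau)$ is the Hastings--McLeod solution of Painlev\'e II. It is positive, and $q(-r)^2\sim r/2$ as $r\to\infty$ \cite{HM}.

We recall a computation in the style of \cite{TW}. Let $U_0=\int_0^\infty\varphi a$ and $U_1=\int_0^\infty\varphi a'$. The identities $\partial_\tau K_\tau=-a\otimes a$ and $(\lambda-\lambda')K_\tau=a\otimes a'-a'\otimes a$ give
\[
\partial_\tau H_\tau=-\varphi\otimes\varphi,\qquad\partial_\tau\varphi=\psi-U_0\varphi,\qquad\partial_\tau\psi=(\lambda+\tau-2U_1)\varphi+U_0\psi .
\]
So $\partial_\tau^2\varphi-\lambda\varphi$ equals $\varphi$ times a function of $\tau$ alone. Setting $\lambda=0$ shows that this function is $q''/q$.

For $r\ge0$ put $w(r):=q(-r)^2\asymp1+r$ and $\eta_\lambda(r):=\varphi(\lambda,-r)/q(-r)$. Then
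\begin{equation}\label{eq:eta}
(w\eta_\lambda')'=\lambda w\eta_\lambda,\qquad H_{-s}(\lambda,\lambda')=H_0(\lambda,\lambda')+\int_0^sw\,\eta_\lambda\eta_{\lambda'}\,dr .
\end{equation}
Since $K_0$ is an orthogonal projection on $L^2(\R)$, we have $|K_0u(\lambda)|\le K_0(\lambda,\lambda)^{1/2}\|u\|_2$. Hence $\varphi(\lambda,0)$, $\psi(\lambda,0)$ and $H_0(\lambda,\lambda)$ are $O(1+|\lambda|)$. They are also smooth in $\lambda$, and $\eta_0\equiv1$. It follows that, for all real $\lambda$,
\begin{equation}\label{eq:init}
\eta_\lambda(0)=1+O(|\lambda|),\qquad\eta_\lambda'(0)=O(|\lambda|).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $\sigma_T=\sigma(T^{1/3}\,\cdot)$. We have $Q_T(sT^{1/3})=\det(I-K_{-s}\sigma_T)$ and $\FG(-s)=\det(I-K_{-s}\chi)$. Because $\chi\le2\sigma_T$, both operators are trace class on $L^2(\sigma_T\,d\lambda)$. Factoring out $I-K_{-s}\chi$ and rescaling,
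\[
\frac{Q_T(sT^{1/3})}{\FG(-s)}=\mathcal D(\widehat H),\qquad\widehat H(z,z'):=T^{-1/3}H_{-s}(T^{-1/3}z,T^{-1/3}z').
\]

Take $\lambda=T^{-1/3}z$, and note that $s^2T^{-1/3}\to x^2$. Integrating the equation in \eqref{eq:eta} twice gives $\eta_\lambda=\sum_{n\ge0}\lambda^n\mathcal I^n\eta^\circ$, where
\[
\mathcal Iu(r):=\int_0^r\!\!\int_0^{r_1}\frac{w(r_2)}{w(r_1)}u(r_2)\,dr_2\,dr_1,\qquad\eta^\circ(r):=\eta_\lambda(0)+w(0)\eta_\lambda'(0)\int_0^r\frac{dr_1}{w(r_1)} .
\]
By \eqref{eq:init}, $\eta^\circ=1+O(|z|s^{-2}\log s)$ on $[0,s]$. The ratio $w(r_2)/w(r_1)$ is bounded for $r_2\le r_1$. So on $[0,s]$ the $n$th term of the series is at most $C(1+|z|)(C|z|)^n/(2n)!$, and
\[
|\eta_\lambda|\le C(1+|z|)e^{C\sqrt{|z|}} .
\]
Moreover $w(sv)/s\to v/2$ for $v\in(0,1]$. By dominated convergence, the $n$th term at $r=sv$ tends to $(x^2v^2z/4)^n/n!^2$. Thus $\eta_\lambda(sv)\to\mathcal J(x^2v^2z/4)$.

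Since $T\to\infty$, the term $H_0$ in \eqref{eq:eta} does not contribute to the limit, and
\[
\widehat H(z,z')\longrightarrow\frac{x^2}2\int_0^1v\,\mathcal J\Big(\frac{x^2v^2z}4\Big)\mathcal J\Big(\frac{x^2v^2z'}4\Big)dv=\mathsf B_{x^2/4}(z,z').
\]
The bounds above give $\widehat H(z,z)\le Ce^{|z|/2}$. So $\mathcal D(\widehat H)\to\mathcal D(\mathsf B_{x^2/4})$, which equals $e^{\pi^2x^4/96}$ by Lemma~\ref{lem:bessel}.\qed

\section{Proof of Proposition~\ref{prop:Q}}\label{sec:Q}

We first evaluate the integral in $\cE$.

\begin{lemma}\label{lem:const}
As $r\to\infty$,
\[
\int_{-\infty}^rL_{1/2}^2=\frac{2r^2}{\pi^2}-\frac13\log r+c_*+o(1),\qquad c_*=\frac23+\frac13\log\frac\pi2+4\zeta'(-1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Som}, $L_{1/2}(r)^2=\frac{4r}{\pi^2}-\frac1{3r}+O(r^{-3})$. So the expansion holds with some constant $c_*$. Integrating by parts, as $\epsilon\downarrow0$,
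\begin{equation}\label{eq:abel}
\int_\R L_{1/2}(r)^2e^{-2\epsilon r}dr=\frac1{\pi^2\epsilon^2}+\frac13(\gamma+\log2\epsilon)+c_*+o(1),
\end{equation}
where $\gamma$ is Euler's constant. By \eqref{eq:Lint}, $\int_\R L_{1/2}(r)e^{-\lambda r}dr=\sqrt{\pi/\lambda}\,/\sin\pi\lambda$ for $0<\re\lambda<1$. By Plancherel's theorem, the left side of \eqref{eq:abel} equals
\[
\int_0^\infty\frac{dv}{\sqrt{v^2+\epsilon^2}\,(\sinh^2\pi v+\sin^2\pi\epsilon)} .
\]
For small $v$ and $\epsilon$ the integrand is
\[
\frac{\pi^{-2}-\frac13(v^2-\epsilon^2)}{(v^2+\epsilon^2)^{3/2}}+O\big(\sqrt{v^2+\epsilon^2}\big).
\]
Split the integral at $v=\delta$, and let $\epsilon\to0$ and then $\delta\to0$. This shows that it equals $\frac1{\pi^2\epsilon^2}+\frac13(2+\log\frac\epsilon2)+J+o(1)$, where
\[
J=\lim_{\delta\to0}\Big(\int_\delta^\infty\frac{dv}{v\sinh^2\pi v}-\frac1{2\pi^2\delta^2}-\frac13\log\delta\Big).
\]
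This $J$ is the constant term at $a=0$ of the continuation of
\[
\int_0^\infty\frac{v^{a-1}\,dv}{\sinh^2\pi v}=4(2\pi)^{-a}\Gamma(a)\zeta(a-1).
\]
Hence $J=4\zeta'(-1)+\frac13(\gamma+\log2\pi)$. Comparison with \eqref{eq:abel} gives $c_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
We may assume that $sT^{-1/6}\to x\in[0,\infty]$.

Suppose $x<\infty$. Then $T\to\infty$, $\omega\to0$, and
\[
E=\frac{s^3}{12}-\frac{\pi^2s^4}{96T^{2/3}}+O(s^5T^{-4/3}),
\]
where the error tends to $0$. The claim follows from Theorem~\ref{thm:hard} and \eqref{eq:TW}.

Suppose $x=\infty$. Put $y=sT^{1/3}$ and $b_*:=T\omega^2/\pi^2$. Then
\[
b_*\asymp\min(s^2T^{-1/3},y)\to\infty,\qquad t(y-b_*)=\frac2\pi\sqrt{b_*},\qquad t\sqrt{b_*}=\frac\omega\pi .
\]
By \eqref{eq:Som}, the increasing function $r\mapsto L_{1/2}(r)-t(y-r)$ is $O(b_*^{-3/2})$ at $b_*$. Its derivative $\mu$ is at least $cb_*^{-1/2}$ on $[b_*-1,b_*+1]$. So its zero satisfies $b=b_*+O(1/b_*)$. The formula for $\widetilde\cE'$ after \eqref{eq:Etilde} then gives $\cE=\widetilde\cE(b_*)+o(1)$.

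Insert \eqref{eq:Som} and Lemma~\ref{lem:const} in \eqref{eq:Etilde}. Since $t$ is bounded,
\begin{align*}
\cE&=\Big(\frac{4t\,b_*^{5/2}}{15\pi}+\frac{\pi t\,b_*^{1/2}}6\Big)+\Big(\frac{4b_*^2}{3\pi^2}+\frac16\Big)+\frac{2b_*^{3/2}}{3\pi^3t}-\Big(\frac{b_*^2}{2\pi^2}-\frac{\log b_*}{12}+\frac{c_*}4\Big)+o(1)\\
&=E+\frac\omega6+\frac1{12}\log\frac{2T\omega^2}{\pi^3}-\zeta'(-1)+o(1).
\end{align*}
Also $M=1+L_{-1/2}(b)/t=(1+o(1))(1+\omega)/\omega$. Theorem~\ref{thm:soft} now yields
\[
Q_T(y)=(1+o(1))\,2^{-1/12}\pi^{1/4}e^{\zeta'(-1)}\,T^{-1/12}\omega^{-1/8}(1+\omega)^{-1/24}e^{-E-\omega/6}.
\]
This is $\cQ(s,T)$, because $\pi^2s=T^{2/3}\omega(\omega+2)$.
\end{proof}

The second case does not use \eqref{eq:TW}, yet it produces the same constant $2^{1/24}e^{\zeta'(-1)}$ as the first. This is an independent check on the two computations.

\section{Riemann--Hilbert analysis}\label{sec:RH}

This section proves Theorem~\ref{thm:soft}. We write $Q$ for $Q_T(y)$, regarded as a function of $(y,t)$. Fractional powers take their principal values. Let $\sigma_3=\mathrm{diag}(1,-1)$, let $E_{12},E_{21}$ be the elementary matrices, and put
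\[
U:=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix},\qquad\Pi_r(z):=(z-r)^{-\sigma_3/4}U,\qquad\theta(z):=\frac23t(z-y)^{3/2}.
\]
On $(-\infty,r)$ we have $(\Pi_r)_+=(\Pi_r)_-(E_{12}-E_{21})$. Moreover
\begin{equation}\label{eq:Pi}
\Pi_r\sigma_3\Pi_r^{-1}=-i(z-r)^{-1/2}E_{12}+i(z-r)^{1/2}E_{21},\qquad\tr(\sigma_3\Pi_r^{-1}\Pi_r')=0 .
\end{equation}

\subsection{Differential identities}

Let $\mathsf j=e^{2\pi i/3}$. Put $\widetilde\Ai(\lambda)=-\mathsf j^2\Ai(\mathsf j^2\lambda)$ for $\im\lambda>0$ and $\widetilde\Ai(\lambda)=\mathsf j\Ai(\mathsf j\lambda)$ for $\im\lambda<0$. The matrix
\[
\mathsf A:=\sqrt{2\pi}\begin{pmatrix}\Ai&\widetilde\Ai\\-i\Ai'&-i\widetilde\Ai'\end{pmatrix}
\]
has determinant $1$, and $\mathsf A_+=\mathsf A_-(I+E_{12})$ on $\R$. The classical Airy asymptotics read
\begin{equation}\label{eq:Airy}
\mathsf A(\lambda)\mathsf L=\lambda^{-\sigma_3/4}\Big(I+\frac{i\,(5E_{12}+7E_{21})}{48\lambda^{3/2}}+O(\lambda^{-3})\Big)Ue^{-\frac23\lambda^{3/2}\sigma_3}.
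\end{equation}
They hold with $\mathsf L=I$ for $|\arg\lambda|\le\pi-\delta$, and with $\mathsf L=I\mp E_{21}$ for $\frac\pi3+\delta\le\pm\arg\lambda\le\pi$. They may be differentiated.

Set $\Psi_0(z):=t^{\sigma_3/6}\mathsf A(t^{2/3}(z-y))$. Let $\mathbf v=(v_1,v_2)^\top$ be its first column, and let $\mathbf v^*=(-v_2,v_1)$. By Proposition~\ref{prop:BG}, $Q=\det(I-K\sigma)$ on $L^2(\sigma\,dz)$, where
\[
K(z,z')=t^{2/3}K^{\Ai}\big(t^{2/3}(z-y),t^{2/3}(z'-y)\big)=\frac{\mathbf v^*(z')\mathbf v(z)}{2\pi i\,(z-z')} .
\]
Since $Q>0$, the operator $I-K\sigma$ is invertible. Following \cite{IIKS}, put
\[
\mathbf V:=(I-K\sigma)^{-1}\mathbf v,\qquad Y(z):=I+\frac1{2\pi i}\int_\R\frac{\mathbf V(r)\mathbf v^*(r)}{z-r}\,\sigma(r)\,dr .
\]
The density $\sigma\mathbf V\mathbf v^*$ is a Schwartz function, so $Y$ has a full expansion in powers of $1/z$, uniformly up to the real axis. On $\R$ we have $Y_\pm\mathbf v=\mathbf V$, and hence $Y_+=Y_-(I-\sigma\mathbf v\mathbf v^*)$ and $\det Y\equiv1$. As $\mathbf v\mathbf v^*=\Psi_0E_{12}\Psi_0^{-1}$ and $1-\sigma=e^{-f}$, the matrix $\Psi:=Y\Psi_0$ satisfies
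\begin{equation}\label{eq:jump}
\Psi_+=\Psi_-(I+e^{-f}E_{12})\quad\text{on }\R .
\end{equation}
Write $[\,\cdot\,]_{-1}$ for the coefficient of the power $-1$ in an asymptotic expansion at infinity, taken along the ray of argument $\pi/4$.

\begin{lemma}\label{lem:diff}
Let $G=\Psi e^{\theta\sigma_3}$ and $G_0=\Psi_0e^{\theta\sigma_3}$. For $\partial=\partial_y$ or $\partial_t$,
\[
\partial\log Q=-\big[\partial\theta\,\tr\sigma_3(G^{-1}G'-G_0^{-1}G_0')\big]_{-1}.
\]
\end{lemma}

\begin{proof}
By the Airy equation, $B:=(\partial\Psi_0)\Psi_0^{-1}$ is a traceless polynomial in $z$. We have $\partial\mathbf v=B\mathbf v$ and $\partial\mathbf v^*=-\mathbf v^*B$. So $\partial K$ is the finite rank kernel
\[
\partial K(z,z')=\frac{\mathbf v^*(z')\big(B(z)-B(z')\big)\mathbf v(z)}{2\pi i\,(z-z')}=\frac1{2\pi i}\Big[\frac{\mathbf v^*(z')B(w)\mathbf v(z)}{(w-z)(w-z')}\Big]_{-1},
\]
where the expansion is in $w$. The identity $\frac1{w-r}=\frac1{w-z}+\frac{r-z}{(w-r)(w-z)}$ gives
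\[
(I-K\sigma)\frac{\mathbf V}{w-\cdot}=\frac{Y(w)\mathbf v}{w-\cdot}.
\]
Therefore
\begin{align*}
\partial\log Q&=-\tr\big((I-K\sigma)^{-1}\partial K\,\sigma\big)\\
&=-\Big[\frac1{2\pi i}\int_\R\frac{\mathbf v^*(r)B(w)Y(w)^{-1}\mathbf V(r)}{(w-r)^2}\,\sigma(r)\,dr\Big]_{-1}=\big[\tr BY^{-1}Y'\big]_{-1}.
\end{align*}
Now $G_0^{-1}BG_0=G_0^{-1}\partial G_0-\partial\theta\,\sigma_3$ and $G_0^{-1}Y^{-1}Y'G_0=G^{-1}G'-G_0^{-1}G_0'$. By \eqref{eq:Airy}, $G_0^{-1}\partial G_0=O(z^{-1})$ and $G_0^{-1}Y^{-1}Y'G_0=O(z^{-3/2})$. The product of these two terms does not contribute to $[\,\cdot\,]_{-1}$, and the lemma follows.
\end{proof}

\subsection{The $g$-function}

Let $k=(z-b)^{1/2}$. For $z\notin(-\infty,b]$ define
\[
2g(z):=\frac43tk^3-2L_{1/2}(b)\,k-\frac k\pi\int_\R\frac{f(b-p^2)}{k^2+p^2}\,dp .
\]
By the Plemelj formula, $g_++g_-=-f$ on $(-\infty,b)$. By \eqref{eq:Lint} and \eqref{eq:b}, as $z\to\infty$,
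\begin{equation}\label{eq:gexp}
2(\theta-g)=c_1k^{-1}+c_3k^{-3}+O(k^{-5}),\qquad c_1=\tfrac12td^2+L_{3/2},\quad c_3=\tfrac1{12}td^3-\tfrac12L_{5/2}.
\end{equation}
This holds uniformly up to the cut, because the integral is the Cauchy transform of a Schwartz function. Put
\[
\phi:=2g+f,\qquad\rho:=1+|b|,\qquad\Lambda:=\mu(b)\rho^{3/2}.
\]
From now on assume $t+b_+\ge2$, so that $t\ge1$ or $b\ge1$. By \eqref{eq:Som},
\begin{equation}\label{eq:Lambda}
\Lambda\asymp t\rho^{3/2}+b_+ .
\end{equation}

\begin{lemma}\label{lem:g}
There are absolute constants $\epsilon\in(0,\frac14)$ and $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] On the disc $|z-b|<2\epsilon\rho$, the function $f$ is analytic and $\phi=\frac43k^3m(z)$. Here $m$ is analytic, real on $\R$, and
\[
m(b)=\mu(b),\qquad m'(b)=\tfrac25\mu'(b),\qquad|m(z)/m(b)-1|\le\tfrac1{10}.
\]
The map $\lambda(z):=(z-b)m(z)^{2/3}$ is univalent on this disc.
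\item[(ii)] For $\eta\ge\epsilon\rho$, both $e^{-\phi(b+\eta)}$ and the values of $|(1+e^z)e^{2g(z)}|$ at $z=b\pm i\eta$ are at most $\exp(-c\Lambda\sqrt{\eta/\rho})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
D(p):=\frac{f(b)-f(b-p^2)}{p^2}=\int_0^1\sigma(b-up^2)\,du .
\]
It decreases in $|p|$, and integration by parts gives $\frac1\pi\int_\R D=2L_{1/2}(b)$. Also $\frac k\pi\int_\R\frac{dp}{k^2+p^2}=1$. So for real $z>b$,
\[
\phi(z)=\frac43tk^3+\frac{k^3}\pi\int_\R f[z,b,b-p^2]\,dp,
\]
where the second divided difference is
\[
f[z,b,b-p^2]=\iint_{u,v\ge0,\ u+v\le1}f''\big(b+v(z-b)-up^2\big)\,du\,dv .
\]
Integrating over $p$ by \eqref{eq:Lint}, and then over $u$, gives
\begin{equation}\label{eq:phi}
\phi(z)=2\int_b^z\mu(r)\sqrt{z-r}\,dr=\frac43k^3m(z),\qquad m(z):=\frac32\int_0^1\mu\big(b+v(z-b)\big)\sqrt{1-v}\,dv .
\end{equation}
The values of $m(b)$ and $m'(b)$ follow.

The functions $f$ and $L_\alpha$ continue analytically from $\R$ to the plane slit along $\pm i[\pi,\infty)$. This domain contains every disc $|r-b|\le\rho/2$. We claim that $L_{-1/2}=O(\rho^{-1/2})$ on these discs. This is clear for bounded $b$, and for $b\to-\infty$ it follows from the power series of the polylogarithm. For $b\to+\infty$, write $L_{1/2}(r)=\frac1\pi\int\sigma(v)(r-v)^{-1/2}dv$ along the path $(-\infty,0]\cup[0,r]$. This gives $L_{1/2}(r)=O(|r|^{1/2})$ for large $r$ with $|\arg r|\le\pi/3$, and Cauchy's estimate proves the claim.

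Since $t\ge1$ or $b\ge1$, we have $\mu(b)\ge c\rho^{-1/2}$. Hence $|\mu|\le C\mu(b)$ on the disc. By Cauchy's estimate, $\mu/\mu(b)$, $m/m(b)$ and $\lambda'/\lambda'(b)$ all equal $1+O(|z-b|/\rho)$ on $|z-b|\le\rho/4$. This proves (i) for small $\epsilon$.

The bound on $\phi(b+\eta)$ follows from \eqref{eq:phi}, since $\mu>0$ on $\R$ and $\mu\ge\mu(b)/2$ on $[b,b+\epsilon\rho/2]$.

For the remaining bound we may take $z=b+i\eta$, by symmetry. Then $|1+e^z|\le e^{f(b)}$, and
\[
\re k=\sqrt{\eta/2},\qquad\re\frac k{k^2+p^2}=\sqrt{\eta/2}\;\frac{p^2+\eta}{p^4+\eta^2}.
\]
Therefore
\begin{align*}
f(b)+2\re g(z)&=-\frac{2\sqrt2}3t\eta^{3/2}+\frac{\sqrt{\eta/2}}\pi\int_\R D(p)\,\frac{\eta(p^2-\eta)}{p^4+\eta^2}\,dp\\
&=-\frac{2\sqrt2}3t\eta^{3/2}-\frac{\sqrt2\,\eta}\pi\int_0^1\Big(D(\sqrt\eta\,u)-D(\sqrt\eta/u)\Big)\frac{1-u^2}{1+u^4}\,du .
\end{align*}
In the second line we put $p=\sqrt\eta\,u$ and folded $u>1$ onto $u<1$ by $u\mapsto1/u$. The last integrand is nonnegative. If $t\ge1$, then $\mu(b)\le Ct$ and the first term already gives (ii).

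If $b\ge1$, restrict the integral to $u\le\frac\epsilon3\sqrt{\rho/\eta}$, which implies $u\le\frac13$. On this range
\[
D(\sqrt\eta\,u)\ge\sigma(-1)>\tfrac14,\qquad D(\sqrt\eta/u)\le\rho u^2/\eta\le\tfrac19 .
\]
So $f(b)+2\re g(z)\le-c(t\rho+\rho^{1/2})\sqrt\eta\le-c\Lambda\sqrt{\eta/\rho}$.
\end{proof}

\subsection{Steepest descent}

We open lenses along the vertical line through $b$. Set
\[
S:=\Psi e^{g\sigma_3}\quad(\re z>b),\qquad S:=\Psi\big(I\mp(1+e^z)E_{21}\big)e^{g\sigma_3}\quad(\re z<b,\ \pm\im z>0).
\]
Orient the two vertical rays towards $b$. By \eqref{eq:jump} and $g_++g_-=-f$, the jump $S_-^{-1}S_+$ equals
\[
\begin{cases}E_{12}-E_{21}&\text{on }(-\infty,b),\\ I+e^{-\phi}E_{12}&\text{on }(b,\infty),\\ I+(1+e^z)e^{2g}E_{21}&\text{on the vertical rays.}\end{cases}
\]
For fixed $(y,t)$, the function $e^{z+2\theta}$ decays exponentially in $\{\re z\le b\}$. So \eqref{eq:Pi}, \eqref{eq:Airy} and \eqref{eq:gexp} give
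\[
S\,\Pi_b^{-1}=\mathsf C+O(1/z),\qquad\mathsf C:=I-\tfrac i2c_1E_{21},
\]
uniformly as $z\to\infty$.

In the disc $\mathbb D=\{|z-b|<\epsilon\rho\}$ define
\[
P:=m^{\sigma_3/6}\mathsf A(\lambda(z))\,\mathsf L\,e^{\phi\sigma_3/2},
\]
where $\mathsf L=I$ for $\re z>b$, and $\mathsf L=I\mp E_{21}$ for $\re z<b$, $\pm\im z>0$. In $\mathbb D$ we have $S=\Psi e^{-f\sigma_3/2}\mathsf L\,e^{\phi\sigma_3/2}$. The matrices $\Psi e^{-f\sigma_3/2}$ and $\mathsf A(\lambda(z))$ have the same jump $I+E_{12}$ on $\R\cap\mathbb D$. Hence $SP^{-1}$ is analytic in $\mathbb D$.

Let $R:=\mathsf C^{-1}SP^{-1}$ in $\mathbb D$ and $R:=\mathsf C^{-1}S\,\Pi_b^{-1}$ outside, and rescale:
\[
\widetilde R(w):=\rho^{\sigma_3/4}R(b+\rho w)\rho^{-\sigma_3/4}.
\]
Then $\widetilde R=I+O(1/w)$ at infinity. Its jump contour does not depend on $(y,t)$. It consists of the clockwise circle $|w|=\epsilon$ and the three rays $[\epsilon,\infty)$ and $\pm i[\epsilon,\infty)$. On the rays, Lemma~\ref{lem:g}(ii) shows that the jump is
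\[
\widetilde J=I+O\big(|w|^{1/2}e^{-c\Lambda|w|^{1/2}}\big).
\]
On the circle, the jump is the rescaling of $P\Pi_b^{-1}$. There $|\lambda|^{3/2}\asymp\Lambda$ and $\frac23\lambda^{3/2}=\phi/2$, and Lemma~\ref{lem:g}(i) places $\lambda$ in the sectors required by \eqref{eq:Airy}. Thus $\widetilde J=I+\widetilde J_1+O(\Lambda^{-2})$, where $\widetilde J_1=O(\Lambda^{-1})$ is the rescaling of
\[
J_1(z)=\frac i{48\,m(z)}\Big(\frac{5E_{12}}{(z-b)^2}+\frac{7E_{21}}{z-b}\Big).
\]

If $\Lambda$ exceeds an absolute constant, the theory of small norm problems \cite[Section 7]{DKMVZ} gives
\[
\widetilde R(w)=I+\frac1{2\pi i}\int\frac{\widetilde R_-(\widetilde J-I)(w')}{w'-w}\,dw',\qquad\|\widetilde R_--I\|_{L^2}=O(\Lambda^{-1}).
\]
For $|w|>\epsilon$, the Cauchy transform of $\widetilde J_1$ over the circle is the principal part of $\widetilde J_1$ at $0$. Before rescaling, this principal part is
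\begin{equation}\label{eq:W}
W=\frac i{48\mu}\Big(5k^{-4}-\frac{2\mu'}\mu k^{-2}\Big)E_{12}+\frac{7i}{48\mu}k^{-2}E_{21},\qquad\mu=\mu(b),\ \mu'=\mu'(b).
\end{equation}
It follows that the coefficients of $w^{-1}$ and $w^{-2}$ in $\widetilde R$ are those of the rescaled $W$ up to $O(\Lambda^{-2})$. The latter coefficients are $O(\Lambda^{-1})$.

By \eqref{eq:Pi}, the trace $\Xi:=\tr(\Pi_b\sigma_3\Pi_b^{-1}R^{-1}R')$ equals $ik(R^{-1}R')_{12}-ik^{-1}(R^{-1}R')_{21}$. Inserting \eqref{eq:W} and undoing the scaling, we obtain
\begin{equation}\label{eq:Xi}
\Xi=\Big(-\frac{\mu'}{24\mu^2}+O(\rho^{1/2}\Lambda^{-2})\Big)k^{-3}+\Big(\frac1{16\mu}+O(\rho^{3/2}\Lambda^{-2})\Big)k^{-5}+\cdots .
\end{equation}
The dots stand for higher odd powers of $1/k$.

\subsection{Proof of Theorem~\ref{thm:soft}}

Let $t+b_+$ be large enough, by \eqref{eq:Lambda}, for the previous subsection to apply. For large $z$ with $\re z>b$ we have $G=\mathsf CR\,\Pi_be^{(\theta-g)\sigma_3}$. By \eqref{eq:Pi},
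\[
\tr(\sigma_3G^{-1}G')=2(\theta-g)'+\Xi .
\]
By \eqref{eq:Airy}, the first correction in $G_0\Pi_y^{-1}$ is \eqref{eq:W} with $(b,\mu,\mu')$ replaced by $(y,t,0)$. The same calculation then gives $\tr(\sigma_3G_0^{-1}G_0')=\frac1{16t}k^{-5}+O(k^{-7})$. With \eqref{eq:gexp} and \eqref{eq:Xi}, we find that the difference of the two traces is $\alpha_3k^{-3}+\alpha_5k^{-5}+O(k^{-7})$, where
\[
\alpha_3=-\frac{c_1}2-\frac{\mu'}{24\mu^2}+O(\rho^{1/2}\Lambda^{-2}),\qquad\alpha_5=-\frac{3c_3}2+\frac1{16\mu}-\frac1{16t}+O(\rho^{3/2}\Lambda^{-2}).
\]
We have $\partial_y\theta=-tk+O(k^{-1})$ and $\partial_t\theta=\frac23k^3-dk+O(k^{-1})$. So Lemma~\ref{lem:diff} gives
\[
\partial_y\log Q=t\alpha_3,\qquad\partial_t\log Q=d\alpha_3-\tfrac23\alpha_5 .
\]

On the other hand, \eqref{eq:dE} says that $\partial_y\cE=\frac12tc_1$ and $\partial_t\cE=\frac12dc_1-c_3$. From \eqref{eq:b} we get $\partial_yb=t/\mu$ and $\partial_tb=d/\mu$, and hence
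\[
\partial_y\log M=\frac{t\mu'}{\mu^2},\qquad\partial_t\log M=\frac{d\mu'}{\mu^2}+\frac1\mu-\frac1t .
\]
All explicit terms therefore cancel in the derivatives of $\mathcal R(y,t):=\log Q+\cE+\frac1{24}\log M$. What remains is
\begin{equation}\label{eq:dR}
|\partial_y\mathcal R|\,\frac{\partial y}{\partial b}\le\frac{C\mu\rho^{1/2}}{\Lambda^2}=\frac C{\rho\Lambda},\qquad|\partial_t\mathcal R|\le\frac{C(d\rho^{1/2}+\rho^{3/2})}{\Lambda^2}.
\end{equation}

By \eqref{eq:Lambda}, the first bound is integrable in $b$ at $+\infty$. So for every $t>0$ the limit $\mathcal R_\infty(t):=\lim_{y\to\infty}\mathcal R(y,t)$ exists, and
\begin{equation}\label{eq:Rinf}
|\mathcal R(y,t)-\mathcal R_\infty(t)|\le C\int_b^\infty\frac{db}{\rho\Lambda}\le\frac C{t+b_+}.
\end{equation}
The second bound in \eqref{eq:dR} tends to $0$ as $y\to\infty$, locally uniformly in $t>0$. Hence $\mathcal R_\infty$ does not depend on $t$.

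Finally, for large $t$ the estimate \eqref{eq:Rinf} holds for every $y\in\R$. As $y\to-\infty$ we have $Q\to1$, $\cE\to0$ and $M\to1$, so $\mathcal R\to0$. This gives $|\mathcal R_\infty|\le C/t$ for all large $t$, and so $\mathcal R_\infty=0$. The theorem is now \eqref{eq:Rinf}.\qed

\end{document}
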